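\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title[Critical Hausdorff Measure for Self-Affine Sponges]
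{Vanishing and Non-Vanishing of the Critical Hausdorff Measure for Self-Affine Sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A78, 37C45, 60G50}
\keywords{Bara\'nski sponge, Gatzouras--Lalley sponge, critical Hausdorff measure, dimension gap}

\begin{abstract}
Bedford--McMullen, Gatzouras--Lalley and Bara\'nski carpets all have positive Hausdorff measure in their dimension. We show that this fails for Bara\'nski sponges in $\RR^3$. An explicit sponge $K$, generated by eight maps and strongly separated in every coordinate, satisfies
\[
\dimH K=5/6,\qquad \HH^{5/6}(K)=0.
\]
Its measure in the gauge $r^{5/6}\exp\{c(\log\frac1r)^{1/5}(\log\log\frac1r)^{2/5}\}$ is zero for small $c$ and infinite for large $c$. In the other direction, the critical measure is positive whenever a Bernoulli measure of full dimension has distinct Lyapunov exponents. For Gatzouras--Lalley sponges in any dimension, it is positive and finite exactly when the fibres are uniform. Under an explicit non-degeneracy condition it is infinite and not $\sigma$-finite, even when no invariant measure has full dimension.
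\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge2$. For $1\le k\le d$, let $\{f_{k,i}\}_{i\in\cA_k}$ be a finite family of distinct contracting similarities of $[0,1]$ into itself. Let $\cS\subset\prod_k\cA_k$ have at least two elements. For $a\in\cS$, put
\[
f_a(x)=\bigl(f_{1,a_1}(x_1),\ldots,f_{d,a_d}(x_d)\bigr),\qquad
\chi_k(a)=-\log|f_{k,a_k}'|.
\]
The attractor $K=\bigcup_{a\in\cS}f_a(K)$ is a \emph{self-affine sponge}, or a \emph{carpet} if $d=2$. We write $\gamma=\dimH K$ and call $\HH^\gamma(K)$ the \emph{critical Hausdorff measure}.

Let $\cS_k=\{(a_1,\ldots,a_k):a\in\cS\}$, with $\cS_0$ a single point. The \emph{children} of $c\in\cS_{k-1}$ are its extensions in $\cS_k$; they form the set $\cC(c)$. As in \cite{DS17}, we consider two classes of sponges.
\begin{itemize}
\item $K$ is a \emph{Bara\'nski sponge} if, for each $k$, the intervals $f_{k,i}((0,1))$, $i\in\cA_k$, are disjoint. It is \emph{strongly Bara\'nski} if their closures are disjoint.
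\item $K$ is a \emph{Gatzouras--Lalley sponge} if $\chi_1(a)<\cdots<\chi_d(a)$ for all $a$ and, for each $k$ and $c\in\cS_{k-1}$, the intervals $f_{k,b_k}((0,1))$, $b\in\cC(c)$, are disjoint.
\end{itemize}
We say that $K$ has \emph{uniform fibres}, for the given order of the coordinates, if there are $\lambda_1,\ldots,\lambda_d\ge0$ such that
\[
\sum_{b\in\cC(c)}e^{-\lambda_k\chi_k(b)}=1\qquad (1\le k\le d,\ c\in\cS_{k-1}).
\]

Hutchinson \cite{Hut81} proved that the critical measure of a self-similar set with the open set condition is positive and finite. For the carpets of Bedford \cite{Bed84} and McMullen \cite{McM84} this remains true when the fibres are uniform, and Peres \cite{Per94} showed that the measure is infinite otherwise. Lalley and Gatzouras \cite{LG92} characterized positive and finite measure for their carpets. Qiu and Wang \cite{QW24} proved that the critical measure of a Bara\'nski or Gatzouras--Lalley carpet is always either positive and finite or infinite. Building on work of Z.~Feng \cite{Fen24}, they recently obtained the same dichotomy in every dimension for Bedford--McMullen subshifts with weak specification, which settled a conjecture of Peres \cite{QW26}. In all these results the critical measure is positive. The extension to Bara\'nski sponges was left open in \cite{QW24}.

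\begin{question}
Is the critical Hausdorff measure of a Bara\'nski sponge always positive, so that the planar dichotomy holds in every dimension?
\end{question}

Our main result answers this in the negative, in the lowest possible dimension. For $\eps\in\{-1,1\}$ and $i,j\in\{0,1\}$, let
\begin{equation}\label{eq:maps}
f_{\eps,i,j}(x,y,z)=\left(\frac x4+\frac{1+\eps}4,\ \frac y{4^{3+\eps}}+\frac{1+\eps+i}4,\ \frac z{4^{3-\eps}}+\frac{1+\eps+j}4\right).
\end{equation}
These eight maps define a strongly Bara\'nski sponge, whose digits in the three coordinates are $\eps$, $(\eps,i)$ and $(\eps,j)$. For $c>0$ and small $r$, put
\[
\phi_c(r)=r^{5/6}\exp\Bigl\{c\bigl(\log\tfrac1r\bigr)^{1/5}\bigl(\log\log\tfrac1r\bigr)^{2/5}\Bigr\}.
\]

\begin{theorem}\label{thm:zero}
The attractor $K\subset\RR^3$ of \eqref{eq:maps} satisfies
\[
\dimH K=5/6,\qquad \HH^{5/6}(K)=0.
\]
Moreover, $\HH^{\phi_c}(K)=0$ for all sufficiently small $c$, and $\HH^{\phi_c}$ is not $\sigma$-finite on $K$ for all sufficiently large $c$.
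\end{theorem}

Vanishing critical measure was known for self-similar sets with overlaps \cite{PSS00}, and for planar self-affine sets whose projections overlap \cite{BKY}. In Theorem~\ref{thm:zero}, every coordinate projection is generated by a strongly separated system. The cause is instead that the uniform Bernoulli measure has full dimension and two equal Lyapunov exponents. The number of approximate cubes above a word of signs $\eps$ then depends on an increment of a random walk, over a time interval whose length is proportional to the position of the walk. Confining the walk to $[-L,L]$ up to time $n$ costs entropy of order $n/L^2$ and leaves increments of order $\sqrt{L\log n}$. These balance at $n^{1/5}(\log n)^{2/5}$.

The next theorem shows that the coincidence of exponents is essential. Let $p$ be a probability vector on $\cS$. Its \emph{Lyapunov exponents} are $\chi_k(p)=\sum_ap(a)\chi_k(a)$. Let $h_k(p)$ be the conditional entropy of $a_k$ given $a_1,\ldots,a_{k-1}$. When the coordinates are ordered so that $\chi_1(p)\le\cdots\le\chi_d(p)$, the Bernoulli measure on $K$ with weights $p$ has dimension
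\[
\Delta(p)=\sum_{k=1}^d\frac{h_k(p)}{\chi_k(p)};
\]
see \cite{FH09} and \cite[Proposition~2.16]{DS17}.

\begin{theorem}\label{thm:simple}
Let $K\subset\RR^d$ be a Bara\'nski or Gatzouras--Lalley sponge. Suppose that, for some order of the coordinates and some $p$,
\[
\chi_1(p)<\cdots<\chi_d(p),\qquad \Delta(p)=\gamma.
\]
Then $\HH^\gamma(K)>0$. If $K$ does not have uniform fibres for this order, then $\HH^\gamma$ is not $\sigma$-finite on $K$.
\end{theorem}

There is a second obstacle in higher dimensions. Das and Simmons \cite{DS17} constructed, for every $d\ge3$, Gatzouras--Lalley sponges with a \emph{dimension gap}: $\max_p\Delta(p)<\gamma$, and no invariant measure has full dimension. The arguments of \cite{Per94,Fen24,QW24,QW26} perturb a measure of full dimension, so they do not apply to these sets. For $\lambda\in\RR$ and $c\in\cS_{d-1}$, put
\[
F_\lambda(c)=\sum_{b\in\cC(c)}e^{-\lambda\chi_d(b)}.
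\]
We call $K$ \emph{non-degenerate} if there are no $\lambda,s\in\RR$ for which $\log F_\lambda(c)-s\chi_{d-1}(c)$ depends only on the parent of $c$.

\begin{theorem}\label{thm:GL}
Let $K\subset\RR^d$ be a Gatzouras--Lalley sponge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $0<\HH^\gamma(K)<\infty$ if and only if $K$ has uniform fibres.
\item Suppose that the fibres are not uniform. If $K$ has no dimension gap, or if $K$ is non-degenerate, then $\HH^\gamma(K)=\infty$ and $\HH^\gamma$ is not $\sigma$-finite on $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under a mild condition on $\cS$, almost every choice of contraction ratios is non-degenerate (Example~\ref{ex:generic}). Non-degenerate sponges with a dimension gap exist for all $d\ge3$ (Example~\ref{ex:gap}). We do not know whether non-degeneracy can be dropped from Theorem~\ref{thm:GL}(ii). For general Bara\'nski sponges with a gap or with equal exponents, we do not obtain a full classification.
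\end{remark}

Several ingredients come from earlier work. Non-stationary product measures were used for this problem by Peres \cite{Per94}. The perturbation of size $t^{\beta-1}$, with the freedom to vary $\beta$, is taken from \cite{QW26}. The entropy function $\cE_p$ of Section~\ref{sec:simple} is that of \cite{DS17}. Our use of exchangeability extends a translation-invariance argument of Bedford, Mandelbrot, and Lalley and Gatzouras; see \cite[Proposition~2]{Per94}. The two cases in Section~\ref{sec:transfer} are analogous to the saving and borrowing regimes of overlapping-generations models \cite{Gal73}.

\smallskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} introduces approximate cubes and reduces Theorem~\ref{thm:zero} to two propositions about the simple random walk. They are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:simple} proves Theorem~\ref{thm:simple}, and Section~\ref{sec:GL} proves Theorem~\ref{thm:GL} and gives the examples.

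\section{Preliminaries and reduction of Theorem~\ref{thm:zero}}\label{sec:prelim}

Logarithms are natural and $H$ denotes Shannon entropy. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. All gauge functions $\phi$ considered are increasing and doubling near $0$.

\subsection{Approximate cubes}

Let $K$ be a Bara\'nski or Gatzouras--Lalley sponge, with coding map $\pi:\cS^\NN\to K$. For $\omega\in\cS^\NN$ and $u>0$, let
\[
t_k(\omega,u)=\min\Bigl\{t:\sum_{j\le t}\chi_k(\omega_j)\ge u\Bigr\}.
\]
The \emph{approximate cube} $Q_u(\omega)$ is the set of sequences whose $k$-th digits agree with those of $\omega$ at all places $j\le t_k(\omega,u)$, for every $k$. Since $\chi_k$ depends only on the $k$-th digit, these cubes form a partition $\cQ_u$ of $\cS^\NN$. It becomes finer as $u$ increases.

The prescribed digits of a cube $Q$ determine a box that contains $\pi(Q)$ and has all sides comparable to $e^{-u}$. Given two different cubes in $\cQ_u$, take the first place, and then the first coordinate $k$, at which their prescribed digits differ. The $k$-th sides of their boxes have disjoint interiors. For a Bara\'nski sponge this is immediate. For a Gatzouras--Lalley sponge it holds because the first $k-1$ digits at that place are also prescribed, and agree. Consequently,
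\begin{equation}\label{eq:overlap}
\text{a set of diameter at most $e^{-u}$ meets $\pi(Q)$ for $O(1)$ cubes $Q\in\cQ_u$.}
\end{equation}

\begin{lemma}\label{lem:density}
Let $\phi$ be a gauge function.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\HH^\phi(K)>0$, there is a probability measure $\nu$ on $\cS^\NN$ with $\nu(Q)\lesssim\phi(e^{-u})$ for all $Q\in\cQ_u$ and all large $u$.
\item Let $\nu$ be a probability measure on $\cS^\NN$. If $\limsup_{u\to\infty}\nu(Q_u(\omega))/\phi(e^{-u})$ is finite $\nu$-almost everywhere, then $\HH^\phi(K)>0$. If it is zero $\nu$-almost everywhere, then $\HH^\phi$ is not $\sigma$-finite on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), lift to $\cS^\NN$ the measure given by Frostman's lemma \cite[Section~3.1]{BP17}. For (ii), let $B\subset K$ be Borel. Suppose that $\nu(Q_u(\omega))\le\eta\,\phi(e^{-u})$ for all $u\ge u_0$ and all $\omega$ in a Borel set $A\subset\pi^{-1}(B)$. Then \eqref{eq:overlap} gives $\HH^\phi(B)\gtrsim\nu(A)/\eta$. This proves the first assertion. Under the second hypothesis, letting $\eta\downarrow0$ shows that $\nu(\pi^{-1}B)=0$ whenever $\HH^\phi(B)<\infty$.
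\end{proof}

\subsection{A reduction to the simple random walk}

Until the end of Section~\ref{sec:lower}, $K$ is the attractor of \eqref{eq:maps}. Let $\PP$ be the uniform measure on sign sequences $(\eps_t)_{t\ge1}$, and let $Z_t=\eps_1+\cdots+\eps_t$. For $n\ge1$, put
\[
T^\pm(n)=\min\{t\ge0:3t\pm Z_t\ge n\},\qquad
\Phi_n=T^+(n)+T^-(n)-\frac{2n}3.
\]
The sequences $3t\pm Z_t$ have increments $2$ or $4$. Hence $n/4\le T^\pm(n)\le n$ and
\begin{equation}\label{eq:overshoot}
n\le 3T^\pm(n)\pm Z_{T^\pm(n)}\le n+3.
\end{equation}
A cube in $\cQ_{n\log4}$ prescribes $n$ signs, $T^+(n)$ digits $i$ and $T^-(n)$ digits $j$. Thus
\begin{equation}\label{eq:count}
\text{exactly $2^{2n/3+\Phi_n}$ cubes lie above the word $\eps_1\cdots\eps_n$.}
\end{equation}
For a probability measure $\rho$ on sign sequences, write
\[
M_n=2^n\rho[\eps_1\cdots\eps_n],\qquad \psi(n)=n^{1/5}\bigl(\log(n+1)\bigr)^{2/5}.
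\]

\begin{proposition}\label{prop:upper}
There is $\kappa>0$ such that, for no probability measure $\rho$ and no constant $C$, the inequality
\begin{equation}\label{eq:frostman}
M_n\le C\,2^{\Phi_n}e^{\kappa\psi(n)}
\end{equation}
holds for all $n\ge1$ and all sign sequences.
\end{proposition}

\begin{proposition}\label{prop:lower}
There are a probability measure $\rho$ and a constant $C$ such that, $\rho$-almost surely, $M_n\le2^{\Phi_n}e^{C\psi(n)}$ for all $n\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:zero} from Propositions~\ref{prop:upper} and~\ref{prop:lower}]
For large $n$,
\[
2^{-5n/3}e^{c\psi(n)}\le\phi_c(4^{-n})\le2^{-5n/3}e^{2c\psi(n)}.
\]
Suppose that $c\le\kappa/2$ and $\HH^{\phi_c}(K)>0$. Take $\nu$ from Lemma~\ref{lem:density}(i), and let $\rho$ be the law of the signs under $\nu$. Summing over the cubes in \eqref{eq:count} gives \eqref{eq:frostman}, a contradiction.

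Next take $\rho$ and $C$ from Proposition~\ref{prop:lower}. Let $\nu$ choose the signs according to $\rho$, and the digits $i,j$ independently and uniformly. Almost every cube in $\cQ_{n\log4}$ then has mass
\[
M_n2^{-5n/3-\Phi_n}\le2^{-5n/3}e^{C\psi(n)}.
\]
By Lemma~\ref{lem:density}(ii), $\HH^{\phi_c}$ is not $\sigma$-finite on $K$ when $c>C$.

Finally, $r^{5/6}\le\phi_c(r)\le r^s$ for every $s<5/6$ and all small $r$. So the first conclusion gives $\HH^{5/6}(K)=0$, and the second gives $\dimH K\ge5/6$.
\end{proof}

\begin{remark}
For $d>3$, append to \eqref{eq:maps} the coordinate maps $x_k\mapsto4^{-k-1}x_k+(1+\eps)/4$, $4\le k\le d$. On the attractor the new coordinates are Lipschitz functions of the first one. Hence Theorem~\ref{thm:zero} has an analogue in every dimension $d\ge3$.
\end{remark}

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

We show that a measure satisfying \eqref{eq:frostman} has small relative entropy with respect to $\PP$, and yet gives large mass to an event of very small probability. Let
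\[
D_n=\EE_\rho\log M_n\in[0,n\log2]
\]
be the relative entropy of the first $n$ signs. It is non-decreasing in $n$. By Jensen's inequality,
\begin{equation}\label{eq:entropy}
\EE_\rho Y\le D_n+\log\EE_\PP e^Y
\end{equation}
for every function $Y$ of the first $n$ signs.

\subsection{The entropy bound}

The key fact is that a weighted average of $\Phi_n$ over $n$ is a sum of second differences of the weight.

\begin{lemma}\label{lem:entropy}
If \eqref{eq:frostman} holds, then $D_N\le120\kappa\psi(N)+O(1)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Put $W(u)=(N+u)^{-2}$ and $w_n=W(n-1)-W(n)$. Then $w_n\ge2(N+n)^{-3}$. All the series below converge absolutely. We have
\[
T^\pm(n)=\#\{t\ge0:3t\pm Z_t<n\},\qquad \lceil n/3\rceil=\#\{t\ge0:3t<n\}.
\]
Interchanging sums, and using that $|Z_t|\le t$ and that $W''$ is decreasing, we obtain
\begin{align}
\sum_{n\ge1}w_n\Phi_n
&\le2W(0)+\sum_{t\ge1}\bigl(W(3t+Z_t)+W(3t-Z_t)-2W(3t)\bigr)\notag\\
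&\le2N^{-2}+\sum_{t\ge1}\frac{6Z_t^2}{(N+2t)^4}.\label{eq:second-difference}
\end{align}

If $\xi$ is a standard Gaussian variable, then
\[
\EE_\PP e^{Z_t^2/4t}=\EE_\xi\EE_\PP e^{\xi Z_t/\sqrt{2t}}\le\EE_\xi e^{\xi^2/4}=\sqrt2.
\]
So \eqref{eq:entropy} gives $\EE_\rho Z_t^2\le4t(D_t+1)$. By the inequality of arithmetic and geometric means, $3t(N+t)^3\le(3/4)^4(N+2t)^4$. Hence
\[
\frac{24t}{(N+2t)^4}\le\frac{81}{32}\,(N+t)^{-3}\le\frac{81}{64}\,w_t.
\]
Taking expectations in \eqref{eq:second-difference} therefore gives
\[
\sum_nw_n\EE_\rho\Phi_n\le\frac{81}{64}\sum_nw_nD_n+O(N^{-2}).
\]

On the other hand, \eqref{eq:frostman} implies $D_n\le\log C+(\log2)\EE_\rho\Phi_n+\kappa\psi(n)$. Multiply by $w_n$ and sum. Since $\frac{81}{64}\log2<\frac9{10}$, we get
\[
\frac1{10}\sum_nw_nD_n\le\kappa\sum_nw_n\psi(n)+O(N^{-2}).
\]
The sum on the left is at least $D_NW(N-1)\ge D_N/(4N^2)$. Also $\psi(n)\le\psi(N)(1+n/N)$ and $\sum_nnw_n=\sum_{n\ge0}W(n)\le2/N$. So the sum on the right is at most $3\psi(N)/N^2$, and the lemma follows.
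\end{proof}

\subsection{A survival estimate}

Let
\[
A_N=\{\Phi_n\ge-\psi(N)\text{ for all }n\le N\}.
\]
This event depends only on the first $N$ signs.

\begin{lemma}\label{lem:survival}
There is an absolute constant $\kappa_0>0$ such that $\PP(A_N)\le e^{-\kappa_0\psi(N)}$ for all large $N$.
\end{lemma}

\begin{proof}
Put
\[
y=\psi(N),\qquad L=\lceil By^2/\log N\rceil,\qquad \ell=\lceil N^{2/3}\rceil,
\]
where the absolute constant $B$ is chosen below. Then $L=N^{2/5+o(1)}$, $y=o(L)$ and $N/L^2\asymp\psi(N)$.

\smallskip
\noindent\emph{Step 1: the walk is unlikely to survive away from zero.}
Let $t\le N/8$, and condition on the first $t$ signs, with $L\le|Z_t|\le\ell$. We claim that, with probability at least $N^{-1/50}$, the next $\ell$ signs force $A_N$ to fail.

By symmetry assume that $z=Z_t>0$, and take $n=3t+z\le N$. Then $T^+(n)=t$. Writing $Y_s=Z_{t+s}-Z_t$, we have $T^-(n)=t+s_*$, where $s_*$ is the least $s$ with $3s-Y_s\ge2z$. Thus $\Phi_n=s_*-2z/3$.

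Let $s_0=\lfloor2z/3-y\rfloor-1$, so that $L/2\le s_0\le\ell$ for large $N$. If $Y_{s_0}\le-4y$, then
\[
3s_0-Y_{s_0}\ge2z+y-6\ge2z.
\]
Hence $s_*\le s_0$ and $\Phi_n<-y$. The standard lower bound for binomial tails gives absolute constants $c_1,C_1>0$ such that
\[
\PP(Y_s\le-x)\ge c_1e^{-C_1x^2/s}\qquad(0\le x\le s/4).
\]
Therefore $\PP(Y_{s_0}\le-4y)\ge c_1N^{-32C_1/B}$. The claim follows on choosing $B$ large.

\smallskip
\noindent\emph{Step 2: on $A_N$ the walk is usually close to zero.}
Let $m=\lfloor N/(8\ell)\rfloor$, and call $i\in\{1,\ldots,m\}$ \emph{high} if $|Z_{i\ell}|\ge L$. By the maximal form of Hoeffding's inequality,
\begin{equation}\label{eq:bad1}
\PP\Bigl(\max_{t\le N}|Z_t|>\ell\Bigr)\le2\exp(-N^{1/3}/2).
\end{equation}
The trial of Step~1 at time $i\ell$ is decided by time $(i+1)\ell$. Applying Step~1 at successive high indices gives
\begin{equation}\label{eq:bad2}
\PP\Bigl(A_N,\ \max_{t\le N}|Z_t|\le\ell,\ \text{at least $N^{1/4}$ indices are high}\Bigr)\le\exp(-N^{23/100}).
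\end{equation}

\smallskip
\noindent\emph{Step 3: staying close to zero is unlikely.}
Let $q=\lceil256L^2/\ell\rceil$ and $J=\lfloor m/q\rfloor$. Then $q=N^{2/15+o(1)}$ and $J\asymp\psi(N)$. Suppose that fewer than $N^{1/4}$ indices are high. One of the $q$ progressions
\[
\{r+jq:0\le j<J\},\qquad 1\le r\le q,
\]
then contains at most $N^{1/4}/q=N^{7/60+o(1)}=o(J)$ high indices. So at least $J/2$ of its terms with $j\ge1$ are not high.

Every atom of a simple random walk of $s$ steps has mass at most $s^{-1/2}$. Hence, given the walk up to one term of a progression, the next term fails to be high with probability at most $L/\sqrt{q\ell}\le1/16$. A union bound over progressions and sets of terms gives
\begin{equation}\label{eq:bad3}
\PP\bigl(\text{fewer than $N^{1/4}$ indices are high}\bigr)\le q\,2^J16^{-J/2}=q\,2^{-J}.
\end{equation}
Since $\psi(N)=N^{1/5+o(1)}$, adding \eqref{eq:bad1}--\eqref{eq:bad3} proves the lemma.
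\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $0<\kappa<\min\{1/2,\kappa_0/240\}$, and suppose that \eqref{eq:frostman} holds. Under $\rho$, the sequence $1/M_n$ is a non-negative supermartingale starting from $1$. Hence, with $\rho$-probability at least $1/2$, we have $M_n\ge1/2$ for all $n$. On this event \eqref{eq:frostman} gives
\[
\Phi_n\log2\ge-\kappa\psi(n)-\log(2C)\qquad(n\ge1).
\]
As $\kappa<\log2$, it follows that $\rho(A_N)\ge1/2$ for large $N$. Apply \eqref{eq:entropy} with $Y=\kappa_0\psi(N)\mathbf 1_{A_N}$. By Lemma~\ref{lem:survival},
\[
\tfrac12\kappa_0\psi(N)\le D_N+\log2.
\]
For large $N$ this contradicts Lemma~\ref{lem:entropy}.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Call a sign word of length $L^2$ \emph{$L$-tame} if its partial sums $Y_s$ satisfy
\[
|Y_s|\le4L\ \text{ for all }s,\qquad
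|Y_s-Y_{s'}|\le3\sqrt{L\log L}\ \text{ whenever }|s-s'|\le L.
\]
By Kolmogorov's inequality, the first condition fails for a proportion at most $1/16$ of all words. By Hoeffding's inequality, the second fails for a proportion $O(L^3\cdot L^{-9/2})$. By symmetry, for large $L$ at least a quarter of all words are $L$-tame with non-negative sum, and at least a quarter are $L$-tame with non-positive sum.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $L_k$ be the largest power of $2$ not exceeding $2^{2k/5}k^{-1/5}$. This sequence is non-decreasing, and $L_k^2$ divides $2^k$. Fix a large $k_0$, and let the first $2^{k_0}$ signs alternate.

For $k\ge k_0$, divide $(2^k,2^{k+1}]$ into blocks of length $L_k^2$, and fill the blocks in order. If $Z\ge0$ at the start of a block, choose its word uniformly among the $L_k$-tame words with non-positive sum. Otherwise choose it uniformly among those with non-negative sum. Let $\rho$ be the resulting law. By induction, $|Z|\le4L_k$ at the ends of these blocks. Hence
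\begin{equation}\label{eq:confined}
|Z_t|\le8L_k\qquad(t\le2^{k+1}).
\end{equation}

Let $2^k<n\le2^{k+1}$, with $k\ge k_0+2$. Each block, complete or not, contributes a factor at most $4$ to $M_n$. Therefore
\[
\log M_n\lesssim1+\sum_{k'=k_0}^k2^{k'}/L_{k'}^2\lesssim2^{k/5}k^{2/5}\lesssim\psi(n).
\]
By \eqref{eq:overshoot} and \eqref{eq:confined}, $|T^+(n)-T^-(n)|\le6L_k$. The interval between these two times lies in $(2^{k-2},2^{k+1}]$. It can be cut into $O(1)$ pieces, each contained in one block and of length at most $L_{k-2}$. By \eqref{eq:overshoot} and tameness,
\[
3|\Phi_n|\le|Z_{T^-(n)}-Z_{T^+(n)}|+6\lesssim\sqrt{L_k\log L_k}\lesssim\psi(n).
\]
These two estimates prove the proposition, since the finitely many remaining $n$ can be absorbed in the constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

We return to a general Bara\'nski or Gatzouras--Lalley sponge. Let $\cP$ be the simplex of probability vectors on $\cS$, and let $\cP_\delta$ consist of those with all entries at least $\delta$. For $v\in\RR^\cS$, let $v^{(k)}$ be its push-forward to $\cS_k$, and put $\chi_k(v)=\langle\chi_k,v\rangle$. The function $h_k(p)=H(p^{(k)})-H(p^{(k-1)})$ is continuous and concave on $\cP$. For $p\in\cP_\delta$, put
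\[
I_k(p)(a)=-\log\frac{p^{(k)}(a_1,\ldots,a_k)}{p^{(k-1)}(a_1,\ldots,a_{k-1})}.
\]
Then $h_k(p)=\langle I_k(p),p\rangle$. If also $p+v\in\cP_\delta$, then
\begin{equation}\label{eq:taylor}
h_k(p+v)=h_k(p)+\langle I_k(p),v\rangle+O_\delta(|v|^2).
\end{equation}

A \emph{profile} is a measurable map $p:(0,\infty)\to\cP$. To it we associate
\[
U_k(t)=\int_0^t\chi_k(p(s))\,ds,\qquad T_k=U_k^{-1},\qquad
\cE_p(u)=\sum_{k=1}^d\int_0^{T_k(u)}h_k(p(t))\,dt.
\]

\begin{lemma}\label{lem:profile}
Let $p$ be a profile with values in some $\cP_\delta$, $\delta>0$. Suppose that $U_{k+1}(t)-U_k(t)\gtrsim t$ for all $k<d$ and all large $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma\ge\liminf_{u\to\infty}\cE_p(u)/u$.
\item If $\cE_p(u)-\gamma u\gtrsim u^\beta$ for some $\beta>1/2$ and all large $u$, then $\HH^\gamma$ is not $\sigma$-finite on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
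Let $p_j=\int_{j-1}^jp(t)\,dt$ and $\nu=\prod_jp_j$. By Hoeffding's inequality and the Borel--Cantelli lemma, for $\nu$-almost every $\omega$,
\begin{align*}
\sum_{j\le t}\chi_k(\omega_j)&=U_k(t)+O(\sqrt t\log t),\\
\sum_{j\le t}I_k(p_j)(\omega_j)&=\sum_{j\le t}h_k(p_j)+O(\sqrt t\log t).
\end{align*}
In particular $t_k(\omega,u)=T_k(u)+O(\sqrt u\log u)$, and $t_1(\omega,u)\ge\cdots\ge t_d(\omega,u)$ for large $u$. For such $u$, the concavity of $h_k$ gives
\[
-\log\nu(Q_u(\omega))=\sum_k\sum_{j\le t_k(\omega,u)}I_k(p_j)(\omega_j)\ge\cE_p(u)-O(\sqrt u\log u).
\]
Both assertions now follow from Lemma~\ref{lem:density}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We first show that $p$ has no zero entry. Let $p_s$ be the mixture of $p$ and the uniform vector with weights $1-s$ and $s$. By concavity, $h_k(p_s)\ge h_k(p)-O(s)$ for every $k$. If $p$ had a zero entry, then for small $s$ we would have
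\[
\sum_k\bigl(h_k(p_s)-h_k(p)\bigr)=H(p_s)-H(p)\gtrsim s\log(1/s),
\]
and so $\Delta(p_s)>\gamma$. This contradicts Lemma~\ref{lem:profile}(i) for the constant profile $p_s$.

Put $\lambda_k=h_k(p)/\chi_k(p)$ and $g_k=I_k(p)-\lambda_k\chi_k$. Then $\sum_k\lambda_k=\gamma$ and $\langle g_k,p\rangle=0$.

Suppose first that every $g_k$ vanishes. The conditional probabilities of $p$ are then $e^{-\lambda_k\chi_k}$, so $K$ has uniform fibres. For $p^\NN$-almost every $\omega$ and large $u$, the times $t_k(\omega,u)$ decrease with $k$, and so $p^\NN(Q_u(\omega))\asymp e^{-\gamma u}$. Lemma~\ref{lem:density}(ii) gives $\HH^\gamma(K)>0$.

Otherwise some $g_k$ is non-constant. Choose a small $v\in\RR^\cS$ with zero sum such that the numbers $\langle g_k,v\rangle$ are not all zero. Since the $\chi_k(p)$ are distinct, the analytic function
\[
\beta\longmapsto\sum_k\langle g_k,v\rangle\,\chi_k(p)^{-\beta}
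\]
is not identically zero. After replacing $v$ by $-v$ if necessary, it is positive at some $\beta\in(1/2,1)$. Consider the profile $q(t)=p+(1+t)^{\beta-1}v$. It has $T_k(u)\sim u/\chi_k(p)$. By \eqref{eq:taylor},
\begin{align*}
\cE_q(u)-\gamma u&=\sum_k\int_0^{T_k(u)}(h_k-\lambda_k\chi_k)(q(t))\,dt\\
&=\frac{u^\beta}\beta\sum_k\langle g_k,v\rangle\,\chi_k(p)^{-\beta}+o(u^\beta).
\end{align*}
Lemma~\ref{lem:profile}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:GL}}\label{sec:GL}

Throughout this section $K$ is a Gatzouras--Lalley sponge. The separation hypothesis on the $U_k$ in Lemma~\ref{lem:profile} then holds for every profile. Applying that lemma to constant profiles, and using continuity, gives $\max_\cP\Delta\le\gamma$. With $T_{d+1}=0$, we also have
\begin{equation}\label{eq:layers}
\cE_p(u)=\sum_{k=1}^d\int_{T_{k+1}(u)}^{T_k(u)}H(p(t)^{(k)})\,dt.
\end{equation}
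We shall use that there are at most $e^{nH(q)}$ words of length $n$ with empirical distribution $q$.

\subsection{Positive and finite measure}

\begin{proof}[Proof of Theorem~\ref{thm:GL}(i)]
If the fibres are uniform, the Bernoulli measure with conditional probabilities $e^{-\lambda_k\chi_k}$ gives every cube in $\cQ_u$ a mass comparable to $e^{-u\sum\lambda_k}$. Hence $\gamma=\sum\lambda_k$ and $0<\HH^\gamma(K)<\infty$.

Conversely, suppose that $0<\HH^\gamma(K)<\infty$. For $A\subset\cS^\NN$, define
\[
\mathcal M(A)=\lim_{u_0\to\infty}\inf\Bigl\{\sum_ie^{-\gamma u_i}:A\subset\bigcup_iQ_i,\ Q_i\in\cQ_{u_i},\ u_i\ge u_0\Bigr\}.
\]
This is a metric outer measure. By \eqref{eq:overlap}, its total mass is comparable to $\HH^\gamma(K)$. A permutation of finitely many places preserves $\cQ_u$ for large $u$, and so preserves $\mathcal M$. By de Finetti's theorem, $\mathcal M$-almost every sequence has limiting letter frequencies.

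Suppose that $\max\Delta\le\gamma-2\eta$ for some $\eta>0$. To a cube in $\cQ_u$ attach the number
\[
\sum_k(t_k-t_{k+1})H(q_k),
\]
where $t_{d+1}=0$ and $q_k$ is the empirical distribution of the prescribed word in $\cS_k$ on the places $(t_{k+1},t_k]$. At most $u^{O(1)}e^{(\gamma-\eta)u}$ cubes have this number at most $(\gamma-\eta)u$. If $\omega$ has limiting frequencies $p$, the number attached to $Q_u(\omega)$ is $(\Delta(p)+o(1))u$. So these cubes, for integers $u\ge u_0$, cover all sequences with limiting frequencies. Letting $u_0\to\infty$ gives $\mathcal M=0$, a contradiction.

Thus $\max\Delta=\gamma$, and Theorem~\ref{thm:simple} shows that the fibres are uniform.
\end{proof}

If there is no dimension gap, part (ii) is contained in Theorem~\ref{thm:simple}. It remains to prove it for non-degenerate sponges.

\subsection{Optimal profiles}

Call a profile \emph{optimal} if $\cE_p(u)\ge\gamma u$ for all $u>0$. Identify profiles that agree almost everywhere, and give them the weak-$*$ topology of $L^\infty$, which makes them a compact metrizable space. For fixed $u$, the times $T_k(u)$ are continuous in $p$. Since the $h_k$ are concave, $\cE_p(u)$ is upper semicontinuous in $p$. Moreover,
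\[
\cE_{p(s\,\cdot)}(u)=\cE_p(su)/s\qquad(s>0).
\]
Hence the optimal profiles form a compact set that is invariant under dilations. The next lemma is a form of the dimension formula of \cite{DS17}; we include its proof.

\begin{lemma}\label{lem:optimal}
An optimal profile exists.
\end{lemma}

\begin{proof}
Let $0\le s<\gamma$, and take $\nu$ with $\nu(Q)\lesssim e^{-su}$ for $Q\in\cQ_u$. Divide the first $n^4$ places into $n^2$ blocks of length $n^2$. There are $e^{O(n^2\log n)}$ possible lists of empirical distributions of the blocks. So one list is shared by a set $A$ of sequences with $\nu(A)\ge e^{-O(n^2\log n)}$. Let $q$ be the corresponding step profile, extended arbitrarily beyond $n^4$.

Let $u=o(n^4)$. For $\omega\in A$ we have $t_k(\omega,u)=T_k(u)+O(n^2)$. Counting words block by block and using \eqref{eq:layers}, we see that $A$ meets at most $\exp(\cE_q(u)+O(n^2))$ cubes of $\cQ_u$. Hence
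\[
\cE_q(u)\ge su-O(n^2\log n).
\]
Any limit point $p$ of the profiles $q(n^3\,\cdot)$ therefore satisfies $\cE_p(u)\ge su$ for all $u>0$. Now let $s\uparrow\gamma$ and take another limit point.
\end{proof}

\begin{lemma}\label{lem:interior}
There are $\delta>0$ and an optimal profile with values in $\cP_\delta$.
\end{lemma}

\begin{proof}
Describe $p(t)$ by its conditional laws on the sets $\cC(c)$, taking the uniform law when $c$ has zero mass. Fix $k$ and a small $\eta>0$. For each $t$ and $c\in\cS_{k-1}$, if the law on $\cC(c)$ has an entry smaller than $\eta^2$, mix it with the uniform law, with weights $1-\eta$ and $\eta$. Leave all other conditional laws unchanged, and call the new profile $\tilde p$. All its conditional probabilities at level $k$ are at least $\eta^2$.

Let $m(t)$ be the total $p(t)$-mass of the altered $c$. For $j<k$, neither $h_j$ nor $\chi_j$ changes. For $j\ge k$, the exponent $\chi_j$ changes by $O(\eta m)$. For $j>k$, the entropy $h_j$ is an average of entropies of unchanged laws, so it too changes by $O(\eta m)$. At level $k$, an entry below $\eta^2$ is raised to at least $\eta/\#\cS$. Hence
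\[
h_k(\tilde p)-h_k(p)\ge\eta m\bigl(c_1\log(1/\eta)-O(1)\bigr),
\]
where $c_1>0$ and the implicit constants depend only on the sponge.

For $j\ge k$ we have $\tilde T_j(u)\le\tilde T_k(u)$. Therefore
\[
|\tilde T_j(u)-T_j(u)|\lesssim|U_j(\tilde T_j(u))-\tilde U_j(\tilde T_j(u))|\lesssim\eta\int_0^{\tilde T_k(u)}m(t)\,dt.
\]
Combining these estimates gives, for small $\eta$,
\[
\cE_{\tilde p}(u)-\cE_p(u)\ge\eta\bigl(c_1\log(1/\eta)-O(1)\bigr)\int_0^{\tilde T_k(u)}m(t)\,dt\ge0.
\]
Apply this to an optimal profile for $k=1,\ldots,d$ in turn, and take $\delta=\eta^{2d}$.
\end{proof}

Let $\cO$ be the set of optimal profiles with values in $\cP_\delta$. It is non-empty, compact and invariant under dilations.

\subsection{Moving entropy between scales}\label{sec:transfer}

Assume from now on that $K$ is non-degenerate. Let
\[
V=\{v\in\RR^\cS:v^{(d-2)}=0,\ \chi_{d-1}(v)=\chi_d(v)=0\}.
\]
No $I_d(p)$ is orthogonal to $V$. Otherwise we could write
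\[
I_d(p)(a)=g(a_1,\ldots,a_{d-2})+s\chi_{d-1}(a)+\lambda\chi_d(a)
\]
for some function $g$ and some $s,\lambda\in\RR$. Summing $e^{-I_d(p)}$ over the last digit would give $\log F_\lambda=g+s\chi_{d-1}$, which non-degeneracy excludes.

Normalizing the orthogonal projection of $I_d(p)$ to $V$, we obtain a continuous map $v:\cP_\delta\to V$ with $\langle I_d(p),v(p)\rangle=1$. For $p\in\cO$, put
\[
\vartheta(t)=-\langle I_{d-1}(p(t)),v(p(t))\rangle,\qquad \Psi=T_{d-1}\circ U_d.
\]
The function $\vartheta$ is bounded. The map $\Psi$ is an increasing homeomorphism of $(0,\infty)$, and there are constants $c_2>0$ and $\Lambda\ge2$ such that
\[
\Lambda^{-1}\le\Psi'\le\Lambda,\qquad(1+c_2)t\le\Psi(t)\le\Lambda t.
\]
These bounds are uniform over $\cO$. For a locally bounded measurable function $x$, define
\[
G_x(t)=\int_0^\infty x(s)\bigl(\mathbf 1_{\{\Psi(s)\le t\}}-\vartheta(s)\mathbf 1_{\{s\le t\}}\bigr)\,ds.
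\]
One may think of each unit of $x$ as paying $\vartheta(s)$ at time $s$ and receiving $1$ at time $\Psi(s)$. Both signs of $x$ are allowed.

\begin{lemma}\label{lem:scalar}
Suppose that, for some $p\in\cO$, some $x$ and some $\beta\in(1/2,1)$, we have $|x(t)|\le t^{\beta-1+o(1)}$ and $G_x(t)\gtrsim t^\beta$ as $t\to\infty$. Then $\HH^\gamma$ is not $\sigma$-finite on $K$.
\end{lemma}

\begin{proof}
Replacing $x$ by $0$ on a bounded interval changes $G_x$ by $O(1)$. So we may assume that
\[
q(t)=p(t)+x(t)v(p(t))\in\cP_{\delta/2}\qquad(t>0).
\]
By the definition of $V$, the profiles $p$ and $q$ have the same functions $U_k$ for all $k$, and the same entropies $h_k$ for $k\le d-2$. Put $t=T_{d-1}(u)\asymp u$, so that $T_d(u)=\Psi^{-1}(t)$. By optimality and \eqref{eq:taylor},
\[
\cE_q(u)-\gamma u\ge G_x(t)-O\Bigl(\int_0^tx(s)^2\,ds\Bigr)\ge G_x(t)-t^{2\beta-1+o(1)}\gtrsim u^\beta.
\]
Now apply Lemma~\ref{lem:profile}(ii).
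\end{proof}

Such payments can be chained along orbits of $\Psi$. Put
\[
\Theta_n(s)=\prod_{i=0}^{n-1}\vartheta(\Psi^i(s)),\qquad\Theta_0=1.
\]
A \emph{window} is an interval of the form $[t_0,\Lambda^{20}t_0]$.

\begin{lemma}\label{lem:chain}
Let $A$ be a measurable subset of a window. Let $y:A\to\RR$ be bounded and measurable, and let $n:A\to\{0,1,\ldots\}$ be measurable, with $\Psi^{n(s)}(s)$ in the window. Then there is $x$, supported in the window, with $\|x\|_\infty\lesssim\|y\|_\infty$ and
\[
G_x(t)=\int_Ay(s)\bigl(\mathbf 1_{\{\Psi^{n(s)}(s)\le t\}}-\Theta_{n(s)}(s)\mathbf 1_{\{s\le t\}}\bigr)\,ds.
\]
The implicit constant does not depend on the window.
\end{lemma}

\begin{proof}
Let $x(s)\,ds$ be the sum over $i\ge0$ of the push-forwards under $\Psi^i$ of the signed measures
\[
y(s)\,\mathbf 1_{\{s\in A,\ i<n(s)\}}\prod_{l=i+1}^{n(s)-1}\vartheta(\Psi^l(s))\,ds.
\]
The sum defining $G_x$ then telescopes. The bound on $x$ holds because $n(s)$ and $\vartheta$ are uniformly bounded and $\Psi$ is uniformly bi-Lipschitz.
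\end{proof}

\subsection{Completion of the proof}

If chains give a high return, we invest and let the surplus grow. If they give a low return, we borrow and roll the debt over. The ergodic theorem provides an optimal profile for which one of these two regimes holds in the long run.

\begin{proof}[Proof of Theorem~\ref{thm:GL}(ii) for non-degenerate sponges]
For $p\in\cO$ and $s\in[1,\Lambda^{20}]$, let
\[
m_p(s)=\min\{\Theta_n(s):n\ge0,\ \Psi^n(s)\le\Lambda^{20}\}\le1.
\]
For $0<\eta<1$, writing $|\cdot|$ for Lebesgue measure, put
\[
\theta(p)=\max\{0,\operatorname*{ess\,inf}m_p\},\qquad
\theta^\eta(p)=\min\{\theta\ge\eta:|\{m_p\le\theta\}|\ge\eta\}.
\]
Then $\theta^\eta\in[\eta,1]$, and $\theta^\eta\downarrow\theta$ as $\eta\downarrow0$. These are Borel functions on $\cO$, because Lebesgue differentiation gives a jointly Borel version of $(p,t)\mapsto p(t)$.

Let $Sp=p(\Lambda\,\cdot)$. This is a continuous map of $\cO$, so it has an invariant probability measure $\mathbb Q$. The numbers $\theta(S^jp)$ and $\theta^\eta(S^jp)$ describe the window $[\Lambda^j,\Lambda^{j+20}]$ of $p$. Put
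\[
\bar\ell=\int\log_\Lambda(1/\theta)\,d\mathbb Q\in[0,\infty].
\]

\smallskip
\noindent\emph{Case 1: $\bar\ell\le40/3$.}
Let $R=\Lambda^{18}$. By Birkhoff's theorem for $S^{18}$, there is $p\in\cO$ for which the numbers $\theta_j=\theta(S^{18j}p)$ are positive and
\[
\prod_{i<j}\theta_i^{-1}=R^{\alpha j+o(j)},\qquad \alpha\le\frac{40}{54}<\frac34.
\]
Define $b_0=1$ and $b_{j+1}=b_j/\theta_j+R^{3(j+1)/4}$. Then
\[
b_j=\sum_{i\le j}R^{3i/4}\prod_{i\le l<j}\theta_l^{-1}\le R^{3j/4+o(j)}.
\]
For $s\in A_j=[R^j,\Lambda R^j]$, let $n(s)$ be the least $n$ with $\Psi^n(s)>\Lambda R^{j+1}$. The point $\Psi^{n(s)}(s)$ lies in the window $[R^j,\Lambda^2R^{j+1}]$, so $\Theta_{n(s)}(s)\ge\theta_j$ almost everywhere. Apply Lemma~\ref{lem:chain} on $A_j$ with
\[
y(s)=-\frac{b_j}{|A_j|\,\Theta_{n(s)}(s)},
\]
and call the result $x_j$. Then $\|x_j\|_\infty\lesssim b_{j+1}/R^j$. The function $G_{x_j}$ is non-negative up to time $\Lambda R^{j+1}$, equals $b_j$ on $[\Lambda R^j,\Lambda R^{j+1}]$, and is at least $b_j-b_j/\theta_j$ afterwards.

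Let $x=\sum_jx_j$. Each point lies in at most two of the windows, so $|x(t)|\le t^{-1/4+o(1)}$. For $t\in[\Lambda R^j,\Lambda R^{j+1}]$,
\[
G_x(t)\ge b_j+\sum_{i<j}\Bigl(b_i-\frac{b_i}{\theta_i}\Bigr)=\sum_{i=0}^jR^{3i/4}\gtrsim t^{3/4}.
\]
Lemma~\ref{lem:scalar} applies with $\beta=3/4$.

\smallskip
\noindent\emph{Case 2: $\bar\ell>40/3$.}
By monotone convergence, $\int\log_\Lambda(1/\theta^\eta)\,d\mathbb Q>40/3$ for some $\eta$. Let $R=\Lambda^{20}$. By Birkhoff's theorem for $S^{20}$, there is $p\in\cO$ for which the numbers $\theta_j=\theta^\eta(S^{20j}p)$ satisfy
\[
\prod_{i<j}\theta_i^{-1}=R^{\alpha j+o(j)},\qquad\alpha>\frac23.
\]
Define
\[
b_j=\sum_{i>j}R^{2i/3}\prod_{j\le l<i}\theta_l.
\]
The series converges, $b_j\le R^{2j/3+o(j)}$, and $b_j/\theta_j=b_{j+1}+R^{2(j+1)/3}$.

By the definition of $\theta^\eta$, there are a set $A_j\subset[R^j,R^{j+1}]$ with $|A_j|\ge\eta R^j$ and a measurable function $n$ on it such that
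\[
\Psi^{n(s)}(s)\le R^{j+1},\qquad\Theta_{n(s)}(s)\le\theta_j.
\]
Apply Lemma~\ref{lem:chain} on $A_j$ with the constant $y=b_j/(\theta_j|A_j|)$, and call the result $x_j$. Then $\|x_j\|_\infty\lesssim b_j/(\eta^2R^j)$. The function $G_{x_j}$ vanishes before time $R^j$, is at least $-b_j$ on $[R^j,R^{j+1}]$, and is at least $b_j/\theta_j-b_j$ afterwards.

For $x=\sum_jx_j$ we get $|x(t)|\le t^{-1/3+o(1)}$. For $t\in[R^j,R^{j+1}]$,
\[
G_x(t)\ge\sum_{i<j}\Bigl(\frac{b_i}{\theta_i}-b_i\Bigr)-b_j=\sum_{i=1}^jR^{2i/3}-b_0,
\]
which is $\gtrsim t^{2/3}$ for large $j$. Lemma~\ref{lem:scalar} applies with $\beta=2/3$.
\end{proof}

\subsection{Examples of non-degenerate sponges}

Elements of $\cS_{d-1}$ with the same parent are called \emph{siblings}.

\begin{example}\label{ex:generic}
Fix the tree $\cS_0,\ldots,\cS_d$, and regard the numbers $\chi_k(b)$, $b\in\cS_k$, as independent parameters. Suppose that $\#\cS_{d-1}\ge\#\cS_{d-2}+3$, and that some two siblings have different numbers of children. Then Lebesgue almost every choice of parameters is non-degenerate.

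To see this, work in the quotient of $\RR^{\cS_{d-1}}$ by the functions of the parent, which has dimension at least $3$. Degeneracy means that $\log F_\lambda-s\chi_{d-1}$ vanishes there for some $\lambda$ and $s$. For $\lambda=0$, the class of $\log F_0$ is fixed and non-zero, so the class of $\chi_{d-1}$ is confined to a line. For $\lambda\ne0$, adding $y(c)$ to $\chi_d$ on the children of $c$ subtracts $\lambda y(c)$ from $\log F_\lambda(c)$. Hence the equation defines a submanifold of codimension at least $3$ in the variables $(\chi,\lambda,s)$. Its projection to the parameters $\chi$ has measure zero.
\end{example}

\begin{example}\label{ex:gap}
Let $d\ge3$. By \cite[Theorem~2.8]{DS17}, there is a sponge with a dimension gap that is both strongly Bara\'nski and Gatzouras--Lalley. Add three maps with a common linear part, ordered as before and with all exponents at least $M$, using new disjoint intervals in every coordinate. Let the three maps share their first $d-2$ digits, and let exactly two of them share the next digit.

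This creates two siblings with the same $\chi_{d-1}$, at which the values of $F_\lambda$ differ by a factor $2$ for every $\lambda$. So the enlarged sponge is non-degenerate. Its Hausdorff dimension is at least that of the original.

Let $p$ give total mass $s$ to the new maps, and let $p'$ be its normalized restriction to the old ones, chosen arbitrarily if $s=1$. Then
\[
\Delta(p)\le\Delta(p')+O\Bigl(\frac{H(s,1-s)+s}{1+sM}\Bigr).
\]
The error tends to zero uniformly in $s$ as $M\to\infty$, so the gap persists for large $M$. By Theorem~\ref{thm:GL}, the critical measure of this sponge is infinite and not $\sigma$-finite, although no invariant measure on it has full dimension.
\end{example}

\end{document}
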